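\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kb}{\bar K^0}

\begin{document}

\begin{center}
{\Large\bf Flavor topology extends the $B\to K\eta'$ sum rule to every
multiplicity but gives no parity rule for $B\to K\eta' X$}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lipkin's flavor-topology sum rule for $B\to K\eta$, $K\eta'$ and $K\pi$ is shown
to be the first of an infinite series. For every $m$, the rates for $B^-$ decay
into a $K^-$ and $m$ mesons $\pi^0,\eta,\eta'$, added with a minus sign for each
$\pi^0$, equal $2^m$ times the rate into one charged meson and $m$ $K_S$. No
assumption is added to those of the two-body rule. The mixing angle, the tree
amplitudes and the momentum dependence are arbitrary.

The rates for $n$-meson states containing an $\eta$ or $\eta'$ are bounded by the
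rates for states of pions and kaons if and only if $n\le3$. For gluonic penguins
alone the condition is $n\le5$. Above these multiplicities a sum of OZI-allowed
diagrams can be identical to a hairpin diagram.

The proposed parity rule $K\pi\eta\gg K\pi\eta'$ does not follow from the penguin
model. With standard mixing the $\eta'/\eta$ ratio has the exact range
$(11-3\sqrt{13})/4$ to $8$. Five measured branching ratios fix its value, near
$0.9$ in the SU(3) limit, and also fix the $K\eta\eta$, $K\eta\eta'$ and
$K\eta'\eta'$ rates.
\end{abstract}

\section{Sum rules for many mesons and their limits}

\subsection{A flavor-topology sum rule for every multiplicity}

Charmless strange $B$ decays produce the $\eta'$ copiously, both in the two-body
mode and inclusively. For two bodies the excess can be measured against
Lipkin's sum rule \cite{Lip98,Lip05}, which in the SU(3) limit reads
\begin{equation}\label{two}
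\Gamma(K^-\eta)+\Gamma(K^-\eta')=\Gamma(K^-\pi^0)+\Gamma(\Kb\pi^-).
\end{equation}
Here $\Gamma$ is a $B^-$ partial width with meson mass differences neglected. We
quote widths as charge-averaged branching ratios in units of $10^{-6}$. The two
sides of (\ref{two}) are then about $73$ and $37$ \cite{PDG}.

The two-body problem has since been treated with QCD factorization \cite{BN},
further sum rules \cite{EMV} and global fits with SU(3) breaking \cite{Fang}.
Flavor analyses of three-body decays \cite{GR,BGILR} have concentrated on pions
and kaons, often with amplitudes symmetric in the momenta. Recent multibody
U-spin relations \cite{GGPS,Geng} do not use the OZI rule, and so do not tie
singlet production to octet production. Semi-inclusive decays have been
calculated near the endpoint in the heavy-quark expansion \cite{CKLZ}. We know of
no counterpart of (\ref{two}) for more than two mesons with general momentum
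dependence.

There is one at every multiplicity. Fix $m\ge1$. Let $N_k$ be the width for
$B^-$ decay into a $K^-$ and $m$ neutral mesons, of which $k$ are $\pi^0$ and the
rest are $\eta$ or $\eta'$ in any combination. Then
\begin{equation}\label{main}
\boxed{\;\sum_{k=0}^m(-1)^kN_k=2^m\,\Gamma(h^-+m\,K_S),\qquad
h=\begin{cases}\pi,& m\text{ odd},\\ K,& m\text{ even}.\end{cases}}
\end{equation}
The case $m=1$ is (\ref{two}). The case $m=2$ is
\begin{multline}\label{three}
\Gamma(K^-\eta\eta)+\Gamma(K^-\eta\eta')+\Gamma(K^-\eta'\eta')
+\Gamma(K^-\pi^0\pi^0)\\
=\Gamma(K^-\pi^0\eta)+\Gamma(K^-\pi^0\eta')+4\,\Gamma(K^-K_SK_S).
\end{multline}

The derivation uses the assumptions of Refs.~\cite{Lip98,Lip05}:
\begin{enumerate}
\item Quark-gluon interactions, including rescattering, respect flavor SU(3).
\item The $\pi^0$, $\eta$ and $\eta'$ are an orthonormal basis for the span of
the $u\bar u$, $d\bar d$ and $s\bar s$ states $M_u$, $M_d$ and $M_s$, with
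$\pi^0=(M_u-M_d)/\sqrt2$.
\item The OZI rule holds. Every final meson is linked by quark lines to the weak
vertex or the spectator, either directly or through other final mesons.
\item Electroweak penguins are neglected.
\end{enumerate}
We also neglect CP violation in kaon mixing. All results below are statements
within this scheme.

By the OZI rule the mesons lie on open chains, in which neighbors share a pair
created by gluons \cite{dual}. There are two topologies:
\begin{enumerate}
\item One chain runs from the $s$ quark to a $\bar u$. This covers gluonic and
charm-loop penguins, annihilation, and trees in which a $u\bar u$ pair
annihilates.
\item Two chains run from the $s$ and the $u$ of $b\to u\bar us$ to the two
$\bar u$ antiquarks. This covers color-favored and color-suppressed trees.
\end{enumerate}
Represent the meson $i\bar\jmath$ by the matrix unit $e_{ij}$. The general
amplitude for $n$ pseudoscalars with flavor matrices $M_1,\dots,M_n$ is
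\begin{multline}\label{amp}
A=\sum_{\rm perms}\Big[a(1\dots n)\,(M_1\cdots M_n)_{su}\\
+\sum_{l=1}^{n-1}t_l(1\dots n)\,(M_1\cdots M_l)_{su}\,(M_{l+1}\cdots M_n)_{uu}\Big].
\end{multline}
The sum permutes matrices and momenta together. The coefficients $a$ and $t_l$
are arbitrary complex functions of the ordered momenta, and we write $a(123)$ for
$a(p_1,p_2,p_3)$.

It helps to regard the meson $i\bar\jmath$ as a step $i\to j$. An ordering of the
mesons contributes only if it forms a path from $s$ to $u$. Its coefficient is
$a$, plus $t_l$ for each $l<n$ such that the path is at $u$ after $l$ steps.

Consider a $K^-$ and $m$ mesons chosen from $M_u,M_d,M_s$. The path never reaches
$d$, so no $M_d$ is emitted. If $j$ of the mesons are $M_u$, the order must be
\begin{equation}\label{order}
(M_s)^{m-j}\,K^-\,(M_u)^j,\qquad\text{with coefficient}\quad
w_j=a+\sum_{l=m-j+1}^{m}t_l .
\end{equation}
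Call the width for this flavor state $G_j$.

Now give each event a weight $z$ for every $\pi^0$. On each neutral meson this
inserts the operator $1+(z-1)|\pi^0\rangle\langle\pi^0|$, which does not depend
on the mixing angle. Between the states $M_u$ and $M_s$ it is diagonal, with
entries $(1+z)/2$ and $1$. Therefore
\begin{equation}\label{gen}
\sum_{k=0}^m z^kN_k=\sum_{j=0}^m\Big(\frac{1+z}{2}\Big)^jG_j .
\end{equation}
At $z=-1$ only $G_0$ survives. Its amplitude is
$\sum_\sigma a(\sigma_1\dots\sigma_m,h)$, where $\sigma$ permutes the neutral
mesons and $h$ is the momentum of the charged one.

Next consider $h^-+m\,K_S$. No step leaves $u$, so the charged meson comes last.
The neutral kaons must alternate as $\Kb K^0\Kb\cdots$ along the path
$s\to d\to s\to\cdots$. The last step is a $K^-$ for even $m$ and a $\pi^-$ for
odd $m$. No $t_l$ occurs, and each $K_S$ supplies a factor $1/\sqrt2$. Up to an
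overall phase the amplitude is $2^{-m/2}\sum_\sigma a(\sigma_1\dots\sigma_m,h)$.
The Bose factor $1/m!$ is the same as in $G_0$. Hence
$G_0=2^m\Gamma(h^-+m\,K_S)$, which proves (\ref{main}).

The argument holds point by point in phase space, and separately for $B^-$ and
$B^+$. The sum rule thus survives any cut that treats the $m$ neutral momenta
alike.

Inverting (\ref{gen}) gives $m$ further conditions,
\begin{equation}\label{pos}
G_j=2^j\sum_{k=j}^m(-1)^{k-j}\binom kj N_k\ \ge\ 0,\qquad j=1,\dots,m .
\end{equation}
The functions $w_0,\dots,w_m$ are independent, so the $G_j$ can be any
nonnegative numbers. Equations (\ref{main}) and (\ref{pos}) are therefore all the
constraints on these $m+2$ rates. Since $N_0=\sum_j2^{-j}G_j$ and
$N_m=2^{-m}G_m$, they imply the sharp lower bound
\begin{equation}\label{low}
N_0\ \ge\ 2^m\,\Gamma(h^-+m\,K_S)+\Gamma(K^-+m\,\pi^0).
\end{equation}

The measured values $\Gamma(K^-K_SK_S)=10.5\pm0.4$ and
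$\Gamma(K^-\pi^0\pi^0)=16.2\pm1.9$ \cite{PDG}, inserted in (\ref{low}) and in
$G_1\ge0$, give
\begin{align}
\Gamma(K^-\eta\eta)+\Gamma(K^-\eta\eta')+\Gamma(K^-\eta'\eta')&\ge58.2\pm2.5,
\label{b1}\\
\Gamma(K^-\pi^0\eta)+\Gamma(K^-\pi^0\eta')&\ge32.4\pm3.8.\label{b2}
\end{align}
Errors here and below are experimental only.

\subsection{Three-body rates from measured pion and kaon modes}

For three bodies there is a second sum rule that allows arbitrary trees:
\begin{multline}\label{second}
\Gamma(\Kb\pi^-\eta)+\Gamma(\Kb\pi^-\eta')+\Gamma(\Kb\pi^-\pi^0)
+4\,\Gamma(K^-\pi^0\pi^0)\\
=2\big[\Gamma(K^-\pi^0\eta)+\Gamma(K^-\pi^0\eta')+\Gamma(K^-K^0\Kb)\big].
\end{multline}
To derive it, let $\|f\|^2$ be the integral of $|f|^2$ over the full Dalitz plot.
The states $\Kb\pi^-M_s$, $\Kb\pi^-M_d$ and $K^-K^0\Kb$ each have one path, and
each has width $\|a\|^2$. The state $\Kb\pi^-M_u$ has width
$\|a+t_2\|^2=G_1=2N_1-4N_2$. Summing $\Kb\pi^-M$ over $M_u,M_d,M_s$ is the same
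as summing over $\pi^0,\eta,\eta'$, and (\ref{second}) follows.

If the CKM-suppressed trees are dropped, the individual $\eta$ and $\eta'$ rates
follow from five total rates. No Dalitz analysis or symmetry of the amplitude is
needed. The five inputs are \cite{PDG}
\begin{equation}\label{input}
\begin{aligned}
R_1&=4\,\Gamma(K^-K_SK_S)=42.0\pm1.6, &
R_2&=\Gamma(K^-K^+K^-)=34.0\pm1.4,\\
R_3&=4\,\Gamma(K^-\pi^0\pi^0)=64.8\pm7.6, &
R_4&=\Gamma(K^-\pi^+\pi^-)=51.0\pm2.9,\\
T&=8\,\Gamma(\bar B^0\to3K_S)=51.6\pm4.3,
\end{aligned}
\end{equation}
where $T$ includes the lifetime ratio $1.076$. Define
\begin{equation}\label{gram}
g_{ii}=R_i,\qquad g_{ij}=\tfrac12(T+R_k-R_i-R_j)\quad
\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Then for any isoscalar $P=\alpha M_s+\beta(M_u+M_d)$,
\begin{align}
\Gamma(K^-PP)&=\sum_{i,j}c_ic_j\,g_{ij},\qquad
(c_1,c_2,c_3)=(\alpha^2,\alpha\beta,\beta^2),\label{PP}\\
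\Gamma(K^-\pi^0P)=\tfrac12\Gamma(\Kb\pi^-P)
&=\tfrac12\alpha^2R_4+\alpha\beta\,g_{23}+\beta^2R_3 .\label{piP}
\end{align}

For the derivation put
\[
v_1=a(123)+a(213),\quad v_2=a(132)+a(231),\quad v_3=a(312)+a(321).
\]
The amplitudes for $K_SK_SK^-$, $K^-K^-K^+$ and $\pi^0\pi^0K^-$ are $v_1/2$,
$v_2$ and $v_3/2$. With the Bose factor, $R_i=\frac12\|v_i\|^2$ for $i=1,2,3$.
For $\bar B^0$ decay the chain ends at $d$ and has the same function $a$. The
$3K_S$ amplitude is $2^{-3/2}V$ with $V=v_1+v_2+v_3$, so $T=\|V\|^2/6$.

Since $V$ is totally symmetric, the three products $(v_i,V)$ are equal, and
$\frac12(v_i,V)=T$. These three equations give
$\frac12\operatorname{Re}(v_i,v_j)=g_{ij}$. The $PPK^-$ amplitude is
$\sum c_iv_i$, which gives (\ref{PP}). The $P\pi^-\Kb$ amplitude is
\begin{equation}\label{KpiP}
\alpha\,a(132)+\beta\,v_3,
\end{equation}
and the $P\pi^0K^-$ amplitude is smaller by $\sqrt2$. Only the part $v_2/2$ of
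$a(132)$ interferes with $v_3$, which gives (\ref{piP}).

Take $(\alpha,\beta)=(\cos\phi,\ \sin\phi/\sqrt2)$ for the $\eta'$ and
$(-\sin\phi,\ \cos\phi/\sqrt2)$ for the $\eta$, with $\phi=39.3^\circ$
\cite{FKS}. The data give $g_{12}=20.2$, $g_{13}=-10.6$ and $g_{23}=-2.6$. Using
(\ref{three}) for the $\eta\eta'$ mode we obtain
\begin{equation}\label{table}
\begin{array}{ccccc}
K^-\pi^0\eta&K^-\pi^0\eta'&K^-\eta\eta&K^-\eta\eta'&K^-\eta'\eta'\\ \hline
31\pm4&27\pm1&9\pm1&47\pm3&27\pm2
\end{array}
\end{equation}
SU(3) breaking can be much larger than these errors. The same limit equates
$R_4=51$ with $\Gamma(\bar B^0\to\Kb K^+K^-)$, which is about $29$ after the
lifetime correction \cite{PDG}. The entries in (\ref{table}) should therefore be
trusted only to about a factor of two.

One comparison is already possible. BaBar finds
$\Gamma(K^-\eta'\eta')=11^{+9}_{-7}\pm1$, with a 90\% upper limit of $25$
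\cite{BaBar}. For two bodies the penguin gives
$\Gamma(K^-\eta')=(\alpha+\beta)^2\Gamma(\Kb\pi^-)\approx35$, half the observed
value. If every $\eta'$ carried that factor of two, the last entry in
(\ref{table}) would be near $110$. The data disfavor such a universal
enhancement, subject to the SU(3) and phase-space corrections.

\subsection{Where pion and kaon modes cease to bound the $\eta$ and $\eta'$}

The rule (\ref{two}) limits $\eta'$ production by rates that involve no $\eta$ or
$\eta'$. To call the inclusive rate anomalous on the same grounds, one needs such
a limit at each multiplicity.

Let $\Gamma_n^{\eta}$ be the total $B^-$ width into $n$ pseudoscalars including
at least one $\eta$ or $\eta'$. Let $\Gamma_n^{\pi K}$ be the width into $n$
pions and kaons. We ask whether
\begin{equation}\label{bound}
\Gamma_n^{\eta}\le C_n\,\Gamma_n^{\pi K}
\end{equation}
holds for some finite constant $C_n$ that is independent of the dynamics.

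\medskip\noindent
{\it For the amplitudes (\ref{amp}) such a constant exists if and only if
$n\le3$. For penguin amplitudes, with all $t_l=0$, it exists if and only if
$n\le5$.}
\medskip

We first prove existence. At a fixed set of momenta, the values of $a$ and $t_l$
for the $n!$ orderings form a finite vector. Both rates, summed over assignments
of these momenta, are Hermitian forms in this vector with constant coefficients.
It suffices to show that the vector vanishes when all pion and kaon amplitudes
do. The $\eta$ and $\eta'$ amplitudes are then fixed linear combinations of pion
and kaon amplitudes.

The case $n=2$ is (\ref{two}). For $n=3$ the states $\Kb K^0K^-$,
$K^-\pi^+\pi^-$ and $\Kb\pi^-\pi^0$ have the amplitudes
\[
a(123),\qquad (a+t_1)(123),\qquad [(a+t_2)(123)-a(132)]/\sqrt2 .
\]
These determine $a$, $t_1$ and $t_2$ in turn.

For penguins with $n=4$, suppose the amplitudes for $\Kb K^0\Kb\pi^-$,
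$\Kb\pi^-\pi^+\pi^-$ and $K^-\pi^+K^0K^-$ vanish. Then $a$ is odd under the
exchanges $(13)$, $(24)$ and $(14)$ of its arguments. These generate all
permutations, so $a$ is totally antisymmetric. The $K^-\pi^+\pi^-\pi^0$ amplitude
is proportional to $a(1423)-a(1243)+a(1234)=3a(1234)$, and so $a=0$.

For penguins with $n=5$, five final states suffice. Let $S_{ij}$ add to an
expression its image under exchange of the labels $i$ and $j$. Listing the paths
gives the conditions
\[
\begin{array}{cll}
\text{(a)}&K^-\pi^+\pi^-\pi^+\pi^-:&S_{24}S_{35}\,a(12345)=0,\\
\text{(b)}&\Kb K^0\Kb K^0K^-:&S_{13}S_{24}\,a(12345)=0,\\
\text{(c)}&\Kb\pi^-K^+\Kb\pi^-:&S_{14}S_{25}\,a(12345)=0,\\
\text{(d)}&\Kb K^0K^-\pi^+\pi^-:&a(12345)+a(15423)+a(34215)=0,\\
\text{(e)}&\Kb\pi^-\pi^+\pi^-\pi^0:&
S_{24}\,[a(12345)-a(12354)+a(12534)-a(15234)]=0.
\end{array}
\]
They hold for every assignment of the momenta. Their solutions therefore form a
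representation of the permutation group of the five momenta.

Mark two of the momenta. The induction rules
\begin{gather*}
[3]\times[2]=[5]+[41]+[32],\qquad [3]\times[1^2]=[41]+[31^2],\\
[1^3]\times[1^2]=[2^21]+[21^3]+[1^5]
\end{gather*}
cover all seven irreducible representations. By Frobenius reciprocity, if there is
a nonzero solution then there is one of the following two kinds. We write
(a;$ij$) for condition (a) with the marked momenta given to mesons $i$ and $j$,
and likewise for the other conditions.
\begin{enumerate}
\item The solution is symmetric in the three unmarked momenta, and even or odd in
the marked ones. Then $a=y_{ij}=\pm y_{ji}$, where $i,j$ are the positions of the
marked momenta. Conditions (a;12), (a;13), (b;15), (b;25), (c;13) and (c;23) read
\begin{gather*}
y_{12}+y_{14}=y_{13}+y_{15}=y_{15}+y_{35}=0,\\
y_{25}+y_{45}=y_{13}+y_{43}=y_{23}+y_{53}=0 .
\end{gather*}
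Conditions (d;12), (d;13), (d;35) and (d;14) read
\begin{gather*}
y_{12}+y_{14}+y_{43}=0,\qquad y_{13}+y_{15}+y_{41}=0,\\
y_{35}+y_{52}+y_{15}=0,\qquad y_{14}+y_{13}+y_{42}=0 .
\end{gather*}
The first of these four gives $y_{34}=0$, and hence
$y_{13}=y_{15}=y_{35}=y_{23}=0$. The second gives $y_{14}=y_{12}=0$, the third
$y_{25}=y_{45}=0$, and the fourth $y_{24}=0$.

\item The solution is antisymmetric in both sets. Then $a$ is the sign of the
ordering times $y_{ij}=y_{ji}$. Conditions (c;12) and (d;15) read
\[
y_{12}-y_{24}-y_{15}+y_{45}=0,\qquad y_{15}=y_{12}+y_{45},
\]
so $y_{24}=0$. Conditions (d;14) and (d;13) read $y_{14}=y_{13}+y_{24}$ and
$y_{13}=y_{15}+y_{14}$, so $y_{13}=y_{14}$ and $y_{15}=0$. Condition (e;14) reads
$3y_{15}+y_{14}-y_{13}-3y_{12}=0$, so $y_{12}=y_{45}=0$. Conditions (d;12),
(d;24) and (b;12) now reduce to
\[
y_{14}+y_{34}=0,\qquad y_{34}+y_{23}=0,\qquad y_{34}-y_{23}-y_{14}=0,
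\]
so these three entries vanish, and $y_{13}$ with them. Finally (d;45) and (d;35)
read $y_{45}=y_{23}+y_{25}$ and $y_{35}=y_{25}+y_{15}$, so $y_{25}=y_{35}=0$.
\end{enumerate}
Thus $a=0$, and $C_5$ exists for penguins.

We now show that (\ref{bound}) fails for $n\ge4$ when trees are present. For
$3\times3$ matrices write $\langle A,B\rangle=A_{su}B_{uu}-B_{su}A_{uu}$. If $A$
and $B$ are products of meson matrices, this is a two-chain term of (\ref{amp}),
while $\langle A,1\rangle=A_{su}$ is a one-chain term. For any $X$ and $W$, with
$Z=XW-WX$, we claim
\begin{equation}\label{id}
\langle Z,X^2\rangle+\langle XZ,X\rangle-\langle XZX+ZX^2,1\rangle
=(\Tr X)\,\big[\langle Z,X\rangle-\langle ZX,1\rangle\big].
\end{equation}
The left side is a sum of OZI-allowed diagrams. The right side is a hairpin,
since $\Tr X$ selects a flavor singlet.

By continuity it is enough to prove (\ref{id}) for $X=\sum x_iP_i$ with rank-one
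projectors $P_i$. Then $Z=\sum_{i\ne j}P_iZP_j$. Expand both sides in the terms
$\langle P_iZP_j,P_k\rangle$. The coefficient on the left is
\[
x_k^2+x_ix_k-x_ix_j-x_j^2=(x_k-x_j)(x_i+x_j+x_k),
\]
and on the right it is $(x_k-x_j)\Tr X$. The two agree when $i,j,k$ are distinct,
and both vanish when $k=j$. When $k=i$ the bracket itself vanishes, because the
$u$ columns of its two arguments are multiples of the same eigenvector. This
proves (\ref{id}).

Put $W=Y^{n-3}$. The resulting polynomial is not zero, since it equals $1$ at
$X=e_{dd}+e_{du}$ and $Y=e_{ss}+e_{sd}$. Substitute $X=M_1+M_2+M_3$ and
$Y=M_4+\dots+M_n$, and keep the part linear in every $M_i$. This is a nonzero
flavor tensor that vanishes when all the mesons are traceless. Multiply it by a
function concentrated near a configuration with $n$ different energies, and sum
over permutations. The permuted terms have disjoint supports and cannot cancel.
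We obtain an amplitude of the form (\ref{amp}) with $\Gamma_n^{\pi K}=0$ and
$\Gamma_n^\eta>0$.

For penguins with $n\ge6$ we use an identity due to Halpin \cite{Halpin}; see
Ref.~\cite{Drensky} for related identities of traceless matrices. Define
\[
H_r=\sum_\sigma\operatorname{sgn}(\sigma)\,
X^{\sigma(0)}\,Y\,X^{\sigma(1)}\,W\,X^{\sigma(r)},
\]
where $\sigma$ permutes the exponents $0,1,r$. This expression is alternating in
the three matrices $1,X,X^r$. The Cayley--Hamilton theorem therefore gives
$H_3=(\Tr X)H_2$.

With $W=U^{n-5}$, the element $(H_3)_{su}$ is a sum of single chains of $n$
mesons. At $X=\operatorname{diag}(x_u,x_d,x_s)$, $Y=e_{sd}$ and
$U=e_{du}+e_{uu}$ it equals $\Tr X$ times a Vandermonde determinant, so it is not
zero. The same construction as before gives $\Gamma_n^{\pi K}=0$ and
$\Gamma_n^\eta>0$. This completes the proof.

These examples show what the assumptions permit, and are not proposed as
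realistic amplitudes. For $n=4$ and $5$ they need trees comparable to the penguin
amplitude.

\section{What can be learned from inclusive $B\to K\eta'X$}

\subsection{Permutation symmetry in place of parity}

Reference \cite{Lip05} proposes a parity test for the inclusive decays. It argues
that the gluonic penguin favors the $\eta'$ in states of even parity and the
$\eta$ in states of odd parity. Every spin-zero $K\pi P$ state has odd parity, so
$K\pi\eta$ should greatly exceed $K\pi\eta'$.

The penguin model does not imply this. Use the standard mixing of
Ref.~\cite{Lip98}, $\eta=(M_u+M_d-M_s)/\sqrt3$ and
$\eta'=(M_u+M_d+2M_s)/\sqrt6$. The exact range allowed by the model is
\begin{equation}\label{range}
0.046\approx\frac{11-3\sqrt{13}}{4}\ \le\
\frac{\Gamma(K\pi\eta')}{\Gamma(K\pi\eta)}\ \le\ 8 .
\end{equation}

To prove it, split $a$ into its symmetric, antisymmetric and mixed parts under
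permutations of the momenta. The three parts do not interfere in total rates, so
we can treat each separately in (\ref{KpiP}).
\begin{enumerate}
\item For symmetric $a$ the amplitude is $(\alpha+2\beta)a$, and the ratio is
$8$.
\item For antisymmetric $a$ we have $v_3=0$, and the ratio is $2$.
\item For mixed $a$ the sum of the three transpositions annihilates $a$, which
gives $R_1+R_2+R_3=3R_4$. Also $V=0$, which gives $R_1=R_2+R_3+2g_{23}$. By
(\ref{piP}) the ratio is
\[
\frac{4R_2+10g_{23}+7R_3}{2R_2-4g_{23}+8R_3}.
\]
On six permuted points of the Dalitz plot, the mixed functions $a$ and the mixed
pairs $(v_2,v_3)$ both form four-dimensional spaces. The map between them is
one-to-one, since $v_2=v_3=0$ forces $R_4=0$. Thus $R_2,g_{23},R_3$ can be the
entries of any real Gram matrix. The extreme ratios $\lambda$ solve
$(4-2\lambda)(7-8\lambda)=(5+2\lambda)^2$, so $\lambda=(11\pm3\sqrt{13})/4$.
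\end{enumerate}
The full ratio is a weighted mean of these three, which proves (\ref{range}) and
shows that every value in the range occurs.

The interference between strange and nonstrange components depends on how $a$
changes when a meson is moved along the chain. For two mesons that move reverses
both momenta, and so resembles a parity transformation. For three or more it does
not.

A constant amplitude shows this at any multiplicity. In a state with one kaon,
$n-2$ pions and $P$, the meson $P$ has one strange position on the chain and $n-1$
nonstrange positions. The amplitude is proportional to $\alpha+(n-1)\beta$, and
the $\eta'/\eta$ ratio is $(n+1)^2/[2(n-2)^2]$. This equals $8$ for $n=3$ and $2$
for $n=5$, although both states have odd parity.

\subsection{Measurements suggested by these results}

\begin{enumerate}
\item The sum rule (\ref{three}) tests the OZI and nonet assumptions without a
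model of the Dalitz plot or a value of the mixing angle. It can be applied in
bins of the kaon energy, which would show where a violation arises. Charm and
charmonium bands must be removed with the same cuts in all modes.

\item The $m=1$ and $m=2$ rules can be combined to remove the simplest SU(3)
breaking. Suppose each $s\bar s$ pair created by gluons carries a factor $\xi$.
The two paths compared in deriving (\ref{main}) contain $m$ and
$\lfloor m/2\rfloor$ such pairs. The right side of (\ref{main}) is then
multiplied by $|\xi|^{2\lceil m/2\rceil}$. For $|\xi|\le1$ this extends the
inequality form of Lipkin's rule to all $m$. The factor is the same for $m=1$ and
$m=2$, so for any $\xi$ the three-body rates obey
\begin{equation}
\frac{N_0-N_1+N_2}{4\,\Gamma(K^-K_SK_S)}
=\frac{\Gamma(K^-\eta)+\Gamma(K^-\eta')-\Gamma(K^-\pi^0)}{\Gamma(\Kb\pi^-)} .
\end{equation}
The right side is about $2.5$. A different value on the left would exclude this
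kind of breaking as the source of the two-body excess.

\item The bounds (\ref{b1}) and (\ref{b2}) imply that the unmeasured modes are
not rare. With the limit on $K^-\eta'\eta'$ \cite{BaBar}, (\ref{b1}) requires
$\Gamma(K^-\eta\eta)+\Gamma(K^-\eta\eta')\gtrsim33$ in the SU(3) limit. The bound
(\ref{b2}) uses only the absence of $M_d$, and makes no comparison between strange
and nonstrange pair creation.

\item A large $K\pi\eta'$ signal is not by itself evidence for a hairpin. The
measured $\eta'/\eta$ ratio should be compared with (\ref{piP}), which gives about
$0.9$. The same caution applies to $\Gamma(K_2^{*-}\eta')=28\pm5$ and
$\Gamma(K_2^{*-}\eta)=9.1\pm3.0$ \cite{PDG}, whose order is opposite to the parity
rule. When two mesons belong to different nonets, their two orderings on the chain
have independent coefficients.

\item Inclusive data should be separated by multiplicity. In the penguin model,
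pion and kaon modes bound $K\eta'X$ when $X$ contains at most three pions. For
states of six or more pseudoscalars no bound of the form (\ref{bound}) exists, and
hence none exists for the sum over multiplicities. An excess of $\eta$ and $\eta'$
modes over pion and kaon modes in that sum cannot establish OZI violation without
further dynamical input. The equalities (\ref{main}) remain valid tests at every
multiplicity.
\end{enumerate}

\end{document}
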